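\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Identities for the Mellin transforms of the magic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Cohn and Miller that the Mellin transform of the optimal function for sphere packing in $\R^8$ equals $1/15$ at its center of symmetry. The proof rests on a summation formula for Mellin transforms of radial Schwartz functions, valid in every even dimension $d\ge 8$. In dimension $24$ we obtain a series for the central value, and a rational companion of the eight-dimensional identity.
\end{abstract}

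\maketitle

\section{Introduction}

\subsection{Background and previous results}
Cohn and Elkies published their linear programming bound for sphere packings in 2003 \cite{CE}. We normalize the Fourier transform on $\R^d$ by
\begin{equation*}
\widehat f(y):=\int_{\R^d}f(x)e^{-2\pi i\langle x,y\rangle}\,\d x,
\end{equation*}
and we write $f(r)$ for the value of a radial function on the sphere $|x|=r$. Suppose that a real radial Schwartz function satisfies
\begin{equation}\label{LP}
f(0)=\widehat f(0)=1,\qquad f(r)\le 0\ \text{ for }r\ge r_0,\qquad \widehat f(r)\ge 0\ \text{ for all }r.
\end{equation}
Then the density of any sphere packing in $\R^d$ is at most the volume of a ball of radius $r_0/2$. Viazovska constructed such a function $f_8$ with $(d,r_0)=(8,\sqrt2)$ \cite{V}. Cohn, Kumar, Miller, Radchenko and Viazovska constructed another, $f_{24}$, with $(d,r_0)=(24,2)$ \cite{CKMRV1}. These \emph{magic functions} prove that the $E_8$ and Leech lattices give the densest packings in their dimensions.

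Cohn and Miller studied the magic functions numerically, and made two rationality conjectures about them. The first predicts the quadratic Taylor coefficients \cite[Conjecture~5.2]{CM}, and it follows from the formulas in \cite{V} and \cite{CKMRV1}. The second concerns the Mellin transform
\begin{equation*}
M_f(s):=\int_0^\infty f(r)r^{s-1}\,\d r.
\end{equation*}
A functional equation relates $M_f(s)$ to $M_{\widehat f}(d-s)$, so $s=d/2$ is a center of symmetry. Conjecture~5.3 of \cite{CM} states that
\begin{equation}\label{conjecture}
M_{f_8}(4)=M_{\widehat{f_8}}(4)=\frac1{15}.
\end{equation}
Cohn and Miller also asked for a counterpart in dimension $24$, where they could not identify the number $M_{f_{24}}(12)=0.17786\ldots$.

Equation \eqref{conjecture} cannot be read off from Viazovska's construction. Her function is the product of $\sin^2(\pi r^2/2)$ and a Laplace transform of weakly holomorphic modular and quasimodular forms. Its quadratic Taylor coefficient involves only finitely many Fourier coefficients of those forms, whereas its Mellin transform involves all of them. We know of no earlier proof of \eqref{conjecture}.

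\subsection{Main results}
We prove the conjecture directly from the inequalities \eqref{LP}, without using any formula for $f_8$.

\begin{theorem}\label{main}
Let $f$ be a real radial Schwartz function on $\R^8$ which satisfies \eqref{LP} with $r_0=\sqrt2$. Then
\begin{equation*}
\int_0^\infty f(r)r^3\,\d r=\int_0^\infty \widehat f(r)r^3\,\d r=\frac1{15}.
\end{equation*}
\end{theorem}

Equivalently, the integral of $f_8$ over any four-dimensional subspace is $2\pi^2/15$. Theorem \ref{main} comes from an identity which holds for \emph{every} radial Schwartz function $f$ on $\R^8$. If $\sigma(n)$ is the sum of the divisors of $n$, and $F=f+\widehat f$, then
\begin{equation}\label{intro formula}
M_f(4)=-\sum_{n=1}^\infty\sigma(n)\left(12n\,F(\sqrt{2n})+(2n)^{3/2}F'(\sqrt{2n})\right).
\end{equation}
We prove both statements in Section \ref{Sec:8}. Theorem \ref{general} extends \eqref{intro formula} to $M_f(s)$ whenever $d$ and $s$ are even and $4\le s\le d-4$. Corollary \ref{Leech} applies these results to $f_{24}$. It gives a series for $M_{f_{24}}(12)$, and an analogue of \eqref{conjecture} with the value $20/91$. We do not obtain a closed form for $M_{f_{24}}(12)$. Proposition \ref{sharp} explains why the same approach cannot produce one.

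\section{A formula for $M_f(4)$}\label{Sec:8}

The first part of the argument works in any even dimension $d=2k$. Given a radial Schwartz function $f$ on $\R^{2k}$, put
\begin{equation}\label{gh}
g(u):=f(\sqrt{2u}),\qquad h(u):=\widehat f(\sqrt{2u}).
\end{equation}
We denote their Mellin transforms by $\widetilde g$ and $\widetilde h$, so that
\begin{equation}\label{scaling}
\widetilde g(s)=\int_0^\infty g(u)u^{s-1}\,\d u=2^{1-s}M_f(2s).
\end{equation}
The operator $2u\,\d/\d u=r\,\d/\d r$ preserves radial Schwartz functions. Hence $\widetilde g$ and $\widetilde h$ are holomorphic for $\Re s>0$. Integration by parts shows that they decrease faster than any power of $|\operatorname{Im}s|$, uniformly on closed vertical strips in that half-plane.

We need a classical functional equation, which also appears in \cite[\S5]{CM}.

\begin{lemma}\label{functional}
If $0<\Re s<k$, then
\begin{equation}\label{FE}
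\frac{(2\pi)^s}{\Gamma(s)}\,\widetilde g(s)=\frac{(2\pi)^{k-s}}{\Gamma(k-s)}\,\widetilde h(k-s).
\end{equation}
In particular, $M_f(k)=M_{\widehat f}(k)$.
\end{lemma}

\begin{proof}
Apply Parseval's formula to $f(x)$ and $e^{-\pi t|x|^2}$, and pass to polar coordinates. For every $t>0$ we get
\begin{equation*}
\int_0^\infty g(u)e^{-2\pi tu}u^{k-1}\,\d u=t^{-k}\int_0^\infty h(u)e^{-2\pi u/t}u^{k-1}\,\d u.
\end{equation*}
Integrate this against $t^{k-s-1}\,\d t$. Both double integrals converge absolutely when $0<\Re s<k$, and Fubini's theorem gives
\begin{equation*}
(2\pi)^{s-k}\Gamma(k-s)\,\widetilde g(s)=(2\pi)^{-s}\Gamma(s)\,\widetilde h(k-s).
\end{equation*}
This is \eqref{FE}. The last assertion is the case $s=k/2$.
\end{proof}

To isolate one value of $\widetilde g$, we pair it with a Dirichlet series which has a pole at its own center of symmetry. We use
\begin{equation*}
Z(w):=\zeta(w)\zeta(w+1)=\sum_{n=1}^\infty\frac{\sigma(n)}{n}\,n^{-w}\qquad(\Re w>1).
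\end{equation*}
Its only poles are simple ones at $w=0$ and $w=1$, and its residue at $w=0$ is $\zeta(0)=-1/2$. By Riemann's functional equation,
\begin{equation*}
(2\pi)^{-w}\Gamma(w)Z(w)=\frac{\zeta(1-w)\zeta(1+w)}{2\cos(\pi w/2)}.
\end{equation*}
The right-hand side is even in $w$, and therefore
\begin{equation}\label{ZFE}
(2\pi)^{-2w}\,\frac{\Gamma(1+w)}{\Gamma(1-w)}\,Z(w)=-Z(-w).
\end{equation}
Shifting a contour past the poles of $Z(w)$ is the classical route to the transformation law of the eta function \cite{W}. Summation formulas weighted by divisor sums are also classical; see for instance \cite{G}. Here we insert a polynomial which matches the gamma factors in \eqref{FE} with those in \eqref{ZFE}, and which also cancels the pole at $w=1$. Set
\begin{equation*}
p_m(w):=\prod_{j=1}^{m-1}(j-w)=\frac{\Gamma(m-w)}{\Gamma(1-w)}.
\end{equation*}
Below, $\int_{(c)}$ denotes the integral upwards along the line $\Re w=c$.

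\begin{lemma}\label{contour}
Let $k=a+b$, where $a,b\ge2$ are integers, and define
\begin{align*}
I(w)&:=(2\pi)^a\,\widetilde g(a+w)\,p_b(w)Z(w),\\
J(w)&:=(2\pi)^b\,\widetilde h(b+w)\,p_a(w)Z(w).
\end{align*}
Then
\begin{equation}\label{residue}
\frac1{2\pi i}\int_{(3/2)}\bigl(I(w)+J(w)\bigr)\,\d w=-\frac{(b-1)!}{2}\,(2\pi)^a\,\widetilde g(a).
\end{equation}
\end{lemma}

\begin{proof}
If $|\Re w|<2$, then \eqref{FE} applies with $s=a+w$. It gives
\begin{align*}
(2\pi)^a\,\widetilde g(a+w)\,p_b(w)&=(2\pi)^{b-2w}\,\frac{\Gamma(a+w)}{\Gamma(1-w)}\,\widetilde h(b-w)\\
&=(2\pi)^b\,\widetilde h(b-w)\,p_a(-w)\cdot(2\pi)^{-2w}\frac{\Gamma(1+w)}{\Gamma(1-w)}.
\end{align*}
Together with \eqref{ZFE}, this shows that
\begin{equation}\label{odd}
I(w)=-J(-w).
\end{equation}

Since $a\ge2$, the function $\widetilde g(a+w)$ is holomorphic on the strip $|\Re w|\le3/2$. Since $b\ge2$, we have $p_b(1)=0$. So the only possible pole of $I$ in the strip is at $w=0$, and the residue there is the right-hand side of \eqref{residue}. The factor $p_b(w)Z(w)$ grows at most polynomially in the strip, so $I$ decreases rapidly. The residue therefore equals
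\begin{equation*}
\frac1{2\pi i}\int_{(3/2)}I(w)\,\d w-\frac1{2\pi i}\int_{(-3/2)}I(w)\,\d w.
\end{equation*}
Replace $w$ by $-w$ in the second integral, and use \eqref{odd}.
\end{proof}

Next we expand the integrals in \eqref{residue}. Mellin inversion gives
\begin{equation*}
u^{k-1}g(u)=\frac1{2\pi i}\int_{(3/2)}\widetilde g(a+w)\,u^{b-1-w}\,\d w.
\end{equation*}
Differentiating $b-1$ times turns $u^{b-1-w}$ into $p_b(w)u^{-w}$. The series for $Z(w)$ converges absolutely on the line $\Re w=3/2$, so we may integrate term by term:
\begin{equation}\label{I sum}
\frac1{2\pi i}\int_{(3/2)}I(w)\,\d w=(2\pi)^a\sum_{n=1}^\infty\frac{\sigma(n)}n\,\bigl(u^{k-1}g\bigr)^{(b-1)}(n).
\end{equation}
In the same way,
\begin{equation}\label{J sum}
\frac1{2\pi i}\int_{(3/2)}J(w)\,\d w=(2\pi)^b\sum_{n=1}^\infty\frac{\sigma(n)}n\,\bigl(u^{k-1}h\bigr)^{(a-1)}(n).
\end{equation}

\begin{proof}[Proof of \eqref{intro formula} and Theorem \ref{main}]
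Take $a=b=2$, and write $G=g+h$. By \eqref{scaling} we have $M_f(4)=2\widetilde g(2)$. Equations \eqref{residue}, \eqref{I sum} and \eqref{J sum} now give
\begin{equation}\label{dimension 8}
M_f(4)=-4\sum_{n=1}^\infty\sigma(n)\left(3nG(n)+n^2G'(n)\right).
\end{equation}
This is \eqref{intro formula}, because $G'(n)=F'(\sqrt{2n})/\sqrt{2n}$.

Now suppose that $f$ satisfies \eqref{LP} with $r_0=\sqrt2$. The values needed in \eqref{dimension 8} are known (see \cite{CE} and \cite[Lemma~5.1]{CM}), and we recall the argument. For each $n\ge1$, the self-dual lattice $E_8$ has $N(n)=240\sum_{m\mid n}m^3$ vectors of length $\sqrt{2n}$. Poisson summation for $f(\sqrt\lambda\,x)$ reads
\begin{equation}\label{Poisson}
1+\sum_{n=1}^\infty N(n)g(\lambda n)=\lambda^{-4}\left(1+\sum_{n=1}^\infty N(n)h(n/\lambda)\right).
\end{equation}
When $\lambda=1$, the terms of the first sum are nonpositive and those of the second are nonnegative. Hence $g(n)=h(n)=0$ for all $n\ge1$. The sign conditions then force $h'(n)=0$ for $n\ge1$, and $g'(n)=0$ for $n\ge2$. Differentiating \eqref{Poisson} at $\lambda=1$ leaves $240g'(1)=-4$, so $g'(1)=-1/60$.

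Only one term survives in \eqref{dimension 8}:
\begin{equation*}
M_f(4)=-4g'(1)=\frac1{15}.
\end{equation*}
By Lemma \ref{functional}, $M_{\widehat f}(4)$ has the same value.
\end{proof}

\section{Formulas for $M_f(s)$ when $s$ is even}\label{Sec:general}

We now state the general summation formula, and apply it to the Leech lattice function and to the interpolation basis in $\R^8$.

\begin{theorem}\label{general}
Let $a,b\ge2$ be integers, and put $k=a+b$. Let $f$ be a radial Schwartz function on $\R^{2k}$, and define $g$ and $h$ by \eqref{gh}. Then
\begin{equation}\label{general formula}
\begin{split}
M_f(2a)=-\frac{2^a}{(b-1)!}\sum_{n=1}^\infty\frac{\sigma(n)}n\Bigl[&\bigl(u^{k-1}g\bigr)^{(b-1)}(n)\\
&+(2\pi)^{b-a}\bigl(u^{k-1}h\bigr)^{(a-1)}(n)\Bigr].
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Substitute \eqref{I sum} and \eqref{J sum} into \eqref{residue}, and use $M_f(2a)=2^{a-1}\widetilde g(a)$.
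\end{proof}

\begin{corollary}\label{Leech}
Let $f=f_{24}$, and put $G(u)=f(\sqrt{2u})+\widehat f(\sqrt{2u})$. Then
\begin{equation}\label{24 series}
M_f(12)=-\frac8{15}\sum_{n=1}^\infty\frac{\sigma(n)}n\,\bigl(u^{11}G\bigr)^{(5)}(n).
\end{equation}
Moreover, if $\Lambda=E_8\oplus E_8$, then
\begin{equation}\label{24 rational}
\sum_{v\in\Lambda}\int_0^\infty f\left(\sqrt{r^2+|v|^2}\right)r^3\,\d r=\frac{20}{91},
\end{equation}
and the same holds with $\widehat f$ in place of $f$.
\end{corollary}

\begin{proof}
Equation \eqref{24 series} is the case $a=b=6$ of \eqref{general formula}.

To prove \eqref{24 rational}, write $\R^{24}=\R^8\times\R^{16}$, and define
\begin{equation*}
\phi(x):=\sum_{v\in\Lambda}f(x,v).
\end{equation*}
This is a radial Schwartz function on $\R^8$, and the left-hand side of \eqref{24 rational} is $M_\phi(4)$. Since $\Lambda$ is self-dual, Poisson summation in the second variable gives $\widehat\phi(y)=\sum_{v\in\Lambda}\widehat f(y,v)$. Thus the statement about $\widehat f$ follows from the statement about $f$, by Lemma \ref{functional}. The lattice $\Lambda$ is even and has $480$ vectors of length $\sqrt2$, so
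\begin{equation*}
H(u):=\phi(\sqrt{2u})+\widehat\phi(\sqrt{2u})=G(u)+480\,G(u+1)+\cdots,
\end{equation*}
where the omitted terms are multiples of $G(u+m)$ with $m\ge2$.

We use the following values from \cite[\S4]{CKMRV1}. Both $f$ and $\widehat f$ have double roots at $\sqrt{2n}$ for $n\ge2$, except that $f$ has a simple root at $2$. Furthermore,
\begin{gather*}
f(\sqrt2)=\widehat f(\sqrt2)=\frac1{156},\qquad f'(2)=-\frac1{16380},\\
f'(\sqrt2)=-\frac{146\sqrt2}{4095},\qquad \widehat f\,'(\sqrt2)=-\frac{5\sqrt2}{117}.
\end{gather*}
So the only nonzero values of $G$ and $G'$ at positive integers are
\begin{equation*}
G(1)=\frac1{78},\qquad G'(1)=-\frac{107}{1365},\qquad G'(2)=-\frac1{32760}.
\end{equation*}
Consequently the only nonzero values of $H$ and $H'$ at positive integers are
\begin{equation*}
H(1)=\frac1{78},\qquad H'(1)=-\frac{127}{1365},\qquad H'(2)=-\frac1{32760}.
\end{equation*}
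Applying \eqref{dimension 8} to $\phi$, we obtain
\begin{equation*}
M_\phi(4)=-4\left(\frac3{78}-\frac{127}{1365}-\frac{12}{32760}\right)=\frac{20}{91}.\qedhere
\end{equation*}
\end{proof}

The interpolation theorem of \cite{CKMRV2} says that the values of $f$, $f'$, $\widehat f$ and $\widehat f\,'$ at the radii $\sqrt{2n}$, $n\ge1$, determine a radial Schwartz function on $\R^8$. It also says that these values may be any rapidly decreasing sequences. Let $a_n$ be the function for which $f(\sqrt{2n})=1$ and all the other values vanish. Define $b_n$ likewise, with $f'(\sqrt{2n})=1$. Theorem \ref{main} concerns $f_8=-\frac{\sqrt2}{60}b_1$, and it extends to the whole basis.

\begin{corollary}\label{basis}
For every $n\ge1$,
\begin{equation*}
M_{a_n}(4)=-12n\,\sigma(n),\qquad M_{b_n}(4)=-(2n)^{3/2}\sigma(n).
\end{equation*}
\end{corollary}

\begin{proof}
In each case a single term survives in \eqref{intro formula}.
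\end{proof}

The series \eqref{24 series} involves derivatives up to order five, so double roots do not make it terminate. We show that this order cannot be lowered by using other quasimodular forms. As in \cite{RV} and \cite{CKMRV2}, we test a summation formula on the Gaussian $e^{-\pi t|x|^2}$. Its Mellin transform at $s=2a$ is a constant multiple of $t^{-a}$. A formula for $M_f(2a)$ in terms of the numbers $g^{(j)}(n)$ and $h^{(j)}(n)$ then becomes an identity of the shape \eqref{shape} below. The functions $A_j$ and $B_j$ are the generating series of the coefficients of the $j$th derivatives, up to constant factors. From here on, $E_2$, $E_4$ and $E_6$ denote the usual normalized Eisenstein series.

\begin{proposition}\label{sharp}
Let $a,b\ge2$ be integers, and let $A_j,B_j\in\mathbb C[E_2,E_4,E_6]$. Suppose that
\begin{equation}\label{shape}
t^{-a}=\sum_{j=0}^{\mu}t^jA_j(it)+t^{-a-b}\sum_{j=0}^{\nu}t^{-j}B_j(i/t)
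\end{equation}
for all $t>0$. Then $\mu\ge b-1$ and $\nu\ge a-1$.
\end{proposition}

\begin{proof}
Put $y=\pi tE_2(it)/6$. The transformation laws of the Eisenstein series read
\begin{gather*}
E_2(it)=\frac{6y}{\pi t},\qquad E_2(i/t)=\frac{6t(1-y)}{\pi},\\
E_4(i/t)=t^4E_4(it),\qquad E_6(i/t)=-t^6E_6(it).
\end{gather*}
The functions $t$, $E_2(it)$, $E_4(it)$ and $E_6(it)$ are algebraically independent over $\mathbb C$ \cite{M}. Thus \eqref{shape} is an identity in the ring $\mathbb C[t,t^{-1},y,E_4,E_6]$. Set $E_4=E_6=0$, and take the coefficient of $t^{-a}$. The only monomial of $A_j$ which contributes is $E_2^{a+j}$, and the only one of $B_j$ is $E_2^{b+j}$. We obtain
\begin{equation*}
1=y^aP(y)+(1-y)^bQ(y),\qquad \deg P\le\mu,\quad\deg Q\le\nu.
\end{equation*}
The polynomial $R(y)=y^aP(y)$ satisfies $R(0)=0$ and $R(1)=1$. Its derivative is therefore nonzero, and it is divisible by $y^{a-1}(1-y)^{b-1}$. Hence $\deg R\ge a+b-1$. Since $\deg R=a+\deg P=b+\deg Q$, both inequalities follow.
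\end{proof}

\section{Speculation and conclusion}

The number $1/15$ is $-4$ times the slope $g'(1)=-1/60$, and that slope is fixed by the kissing number of $E_8$. The rationality comes from a match between two orders. When $4\mid d$, our formula for $M_f(d/2)$ uses derivatives of order at most $d/4-1$. The conditions for a sharp packing bound control derivatives of order at most one. These orders agree exactly when $d=8$.

The nature of $M_{f_{24}}(12)$ remains open. By Proposition \ref{sharp}, no summation formula with level one quasimodular coefficients expresses this value through values and first derivatives alone. This suggests that the number is irrational, and that \eqref{24 rational} is the right rational analogue of \eqref{conjecture}. The proposition does not prove irrationality, and it does not exclude an evaluation of a different kind.

\end{document}
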